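# Short proofs of the Koç–Özaydın theorems on representations of Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koç and Özaydın determined the finite-dimensional quotients of the Leavitt path algebra of a row-finite graph. They also showed that its module category is an explicit Serre quotient of the category of quiver representations. We prove both theorems directly from the defining relations. For the first, we split one matrix factor off the given quotient and induct on dimension. For the second, we apply one observation about denominators to the graph of a homomorphism and to a presentation of a module.

## 1. Introduction

Let $\mathbb F$ be a field and $\Gamma=(V,E,s,t)$ a row-finite directed graph: each vertex emits finitely many arrows. The **Leavitt path algebra** $L$ is the $\mathbb F$-algebra generated by orthogonal idempotents $v\in V$ and elements $e=s(e)\,e\,t(e)$ and $e^*=t(e)\,e^*s(e)$ for $e\in E$, subject to

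$$\text{(CK1)}\quad e^*e'=\delta_{e,e'}\,t(e),\qquad\qquad \text{(CK2)}\quad v=\sum_{s(e)=v}ee^*\quad\text{if $v$ is not a sink.}$$

Let $R=\mathbb F\Gamma$ be the path algebra. Modules are unital right modules, so $M=\bigoplus_v Mv$. Thus $R$-modules are the same as quiver representations of $\Gamma$.

### The theorems

A *cycle* is a closed path of positive length whose arrows have distinct sources. We identify a cycle with its rotations and fix a *base* vertex on each cycle, from which we read it. A sink is a path of length zero and is its own base.

A *predecessor* of a sink or cycle $c$ is a vertex with a path to $c$. We call $c$ *maximal* if no cycle other than $c$ has a path to $c$. We call $c$ **admissible** if it is maximal and has finitely many predecessors. Let $n(c)$ be the number of paths that end at the base of $c$ and do not visit it earlier.

The main theorem is the following.

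**Theorem A** ([KÖ1, Theorems 6.2 and 6.5]). *Up to isomorphism, the finite-dimensional quotients of $L$ are exactly the algebras*
$$\prod_{c\in S}M_{n(c)}(B_c),$$
*where $S$ is a finite set of admissible sinks and cycles, $B_c=\mathbb F$ for a sink, and $B_c=\mathbb F[x]/(f_c)$ with $f_c$ nonconstant and $f_c(0)=1$ for a cycle.*

*In particular, $L$ has a nonzero finite-dimensional quotient, equivalently a nonzero finite-dimensional module, if and only if $\Gamma$ has an admissible sink or cycle.*

We also prove the other principal results of [KÖ1]. Let $E_n$ consist of the paths of length $n$ and the shorter paths that end in a sink. An element $m$ of an $R$-module is **torsion** if $mE_n=0$ for some $n$. Let $\mathcal T$ be the full subcategory of $R$-modules all of whose elements are torsion.

**Theorem B** ([KÖ1, Theorem 7.10, with 3.3, 7.3, 7.6 and 7.8]). *$\mathcal T$ is a Serre subcategory. Restriction of scalars induces an equivalence*
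$$\operatorname{Mod}L\;\simeq\;(\operatorname{Mod}R)/\mathcal T,$$
*with quasi-inverse induced by $-\otimes_RL$. The functor $-\otimes_RL$ is exact, kills exactly $\mathcal T$, and satisfies $N\otimes_RL\cong N$ naturally for $L$-modules $N$. The kernel of $M\to M\otimes_RL$ is the set of torsion elements of $M$.*

A ring $A$ has *unbounded generating number* (UGN) if there is no module surjection $A^m\to A^{m+1}$ for any $m$. An algebra $A$ is *algebraically amenable* if, for every finite $\Sigma\subset A$ and $\varepsilon>0$, some nonzero finite-dimensional subspace $W$ satisfies $\dim(W+aW)\le(1+\varepsilon)\dim W$ for all $a\in\Sigma$.

**Corollary C** ([KÖ1, §6], building on [ANP, ALLW]). *For a finite nonempty graph $\Gamma$, the following are equivalent:*

- (a) *$\Gamma$ has a maximal sink or cycle;*
- (b) *$L$ has a nonzero finite-dimensional quotient;*
- (c) *$L$ has UGN;*
- (d) *$L$ is algebraically amenable;*
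- (e) *$L\oplus L$ is not a quotient module of $L$.*

### Earlier proofs

The proof of Theorem A in [KÖ1] has four stages:

1. Pass to the support subgraph of the quotient and identify its Leavitt path algebra with a quotient of $L$.
2. Show by a dimension count that the cycles of this subgraph have no exits.
3. Invoke the structure theorem of Abrams, Aranda Pino and Siles Molina [AAS, Theorems 3.8 and 3.10] for such graphs.
4. Determine the ideals of the resulting product of matrix rings.

In [KÖ2], the finite-dimensional modules are classified using support subgraphs, a graph reduction algorithm and Morita equivalence. The finite-dimensional simple modules have also been obtained by induction from isotropy groups of the graph groupoid [NN].

The proof of Theorem B in [KÖ1] uses a basis of the Cohn path algebra to establish a direct-limit model of $M\otimes_RL$. It deduces flatness and the kernel of $M\to M\otimes_RL$ from that model, and then constructs the equivalence. For finite graphs, flatness and quotient-category descriptions go back to Ara and Brustenga [AB, Proposition 4.1 and §6]. Ánh and Siddoway [ÁS] obtain $L$ as a perfect localization of $R$, again for finite graphs, through the theory of flat epimorphisms and Gabriel topologies.

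### What is new

The contribution is the proofs of Theorems A and B. No structure theorem about Leavitt path algebras is assumed.

**Theorem A.** One computation inside the finite-dimensional quotient (Proposition 3), followed by induction on dimension, replaces all four stages above. It produces the admissible sink or cycle and its matrix factor together. No auxiliary graph or Leavitt path algebra appears, and there are no ideals to classify.

**Theorem B.** We prove the equivalence first, from the elementary Lemma 5, and obtain flatness as a consequence. We need no Cohn algebra, direct-limit model or criterion for flat epimorphisms. The only outside input is the definition and first properties of a Serre quotient.

Several ingredients are familiar. The elements $pc^kq^*$ are those used in [AAS]. Forcing $cc^*=c^*c$ by direct finiteness is standard; see [V]. The modules in §3.3 are versions of those in [C, AR, KÖ2]. Clearing denominators with long paths is used in [ÁS] and [KÖ1]. Corollary C is included for completeness, and its proof follows ideas of [ALLW, KÖ1].

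## 2. The relations

The map $*$ extends to an involutive anti-automorphism of $L$ fixing the vertices. For paths $p,q$, relation (CK1) gives

$$p^*p=t(p),\qquad p^*q=0\ \text{ unless one of $p,q$ is an initial segment of the other.}\tag{1}$$

Hence $L$ is spanned by the products $pq^*$.

The next lemma restates the relations in terms of modules. It is [KÖ1, Proposition 3.2].

**Lemma 1.** *An $R$-module $M$ extends to an $L$-module if and only if, for each nonsink $v$, the map*
$$Mv\longrightarrow\bigoplus_{s(e)=v}Mt(e),\qquad m\longmapsto (me)_e,$$
*is bijective. Its inverse is then $(m_e)\mapsto\sum m_ee^*$. In particular, the extension is unique, and $R$-linear maps between $L$-modules are $L$-linear.*

*Proof.* An action of $e^*=t(e)e^*s(e)$ is a linear map $Mt(e)\to Ms(e)$. Relations (CK1) and (CK2) say precisely that the two maps in the statement are mutually inverse. A map that intertwines bijections also intertwines their inverses. ∎

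## 3. Proof of Theorem A

### 3.1. Arrivals and returns

Fix a vertex $w$. An **arrival** is a path that ends at $w$ and does not visit $w$ earlier. Let $P_w$ be the set of arrivals, including the trivial path $w$. A **return** is a path of positive length from $w$ to $w$ that does not visit $w$ in between.

No arrival is a proper initial segment of another, and the same holds for returns. So (1) gives

$$p^*q=\delta_{p,q}\,w\qquad\text{if $p,q$ are both arrivals or both returns.}\tag{2}$$

Removing the first arrow of a path shows that

$$\{ep: e\in E,\ p\in P_w,\ t(e)=s(p)\}=(P_w\setminus\{w\})\sqcup\{\text{returns}\}.\tag{3}$$

**Lemma 2.** *A sink or cycle $c$ with base $w$ is admissible if and only if $P_w$ is finite and $w$ has no return other than $c$.*

*Proof.* Suppose $c$ is admissible. An arrival cannot repeat a vertex, since it would then contain a cycle that avoids $w$ and has a path to $w$. As $\Gamma$ is row-finite and $c$ has finitely many predecessors, $P_w$ is finite. By (3), every return is a cycle through $w$, so it equals $c$.

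Conversely, assume the two conditions. The predecessors of $c$ are the sources of the arrivals, so there are finitely many. A cycle through $w$ is a return, so it equals $c$. A cycle $d$ that avoids $w$ and has a path to $w$ would give infinitely many arrivals $d^kp$. ∎

### 3.2. Every quotient has the stated form

We use the same symbols for elements of $L$ and their images in a quotient.

**Proposition 3.** *Let $A$ be a finite-dimensional quotient of $L$, and let $c$ be a sink or cycle whose base $w$ is nonzero in $A$. Then $c$ is admissible and $AwA\cong M_{n(c)}(B_c)$, with $B_c$ as in Theorem A.*

*Proof.* The algebra $wAw$ is finite-dimensional with identity $w$. Since $c^*c=w$, also $cc^*=w$. Let $B$ be the span of $w,c,c^2,\dots$ in $A$. For a sink, $B\cong\mathbb F$. For a cycle, $B\cong\mathbb F[x]/(f)$, where $f$ is the minimal polynomial of $c$ in $wAw$. As $c$ is invertible, we may scale $f$ so that $f(0)=1$. In both cases each of $c,c^*$ is a polynomial in the other, and $cB=wB$.

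There is no return $d\neq c$. Otherwise (2) would give $d=cc^*d=0$, and then $w=d^*d=0$.

We claim that $X=\sum_{p\in P_w}pB$ is a left ideal. It is stable under the vertices. It is stable under an arrow $e$ because, by (3), $ep$ is zero, an arrival, or $c$. For $e^*$, note that a nontrivial arrival has the form $e'q$ with $q\in P_w$, and
$$e^*(e'qB)\subseteq qB.$$
If $c$ is a cycle, it has this form too, which handles the remaining summand $wB=cB$. If $c$ is a sink, then $e^*w=0$. This proves the claim.

Since $w\in X\subseteq Aw$, we have $Aw=\sum_p pB$. The same argument applies to $A^{\mathrm{op}}$, which is a quotient of $L$ through $*$, and gives $wA=\sum_q Bq^*$. Therefore
$$(b_{pq})\longmapsto\sum_{p,q\in P_w}p\,b_{pq}\,q^*$$
maps the finitely supported $P_w\times P_w$ matrices over $B$ onto $AwA$. By (2), this map is multiplicative. It is injective because $b_{pq}=p^*aq$, where $a$ is the image of the matrix.

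As $B\ne0$ and $\dim A<\infty$, the set $P_w$ is finite. By Lemma 2, $c$ is admissible. ∎

Now let $A$ be any finite-dimensional quotient. We show by induction on $\dim A$ that $A$ has the form in Theorem A, with the base of each $c\in S$ nonzero in $A$. For $A=0$ take $S=\varnothing$.

If $A\neq0$, some vertex is nonzero in $A$. Only finitely many are, since they are orthogonal idempotents. By (CK2), each nonzero nonsink $v=\sum e\,t(e)\,e^*$ emits an arrow to a nonzero vertex. Following such arrows, we reach a sink or close a cycle. Call it $c$; its base $w$ is nonzero.

By Proposition 3, $c$ is admissible and the ideal $I=AwA$ is isomorphic to $M_{n(c)}(B_c)$. Its identity $z$ is central in $A$, because $az=zaz=za$. Hence
$$A\cong M_{n(c)}(B_c)\times A/I.$$
Apply the induction hypothesis to $A/I$. Since $w=0$ there, $c$ does not occur again.

### 3.3. Every listed algebra occurs

Let $c$ be admissible with base $w$, and let $B_c$ be as in the theorem. For a sink put $x=1\in B_c$. In either case $x$ is a unit of $B_c$.

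Let $M_c$ be the free $B_c$-module on symbols $[p]$, $p\in P_w$, and let $M_cv$ be spanned by the $[p]$ with $s(p)=v$. Put $[c]=x^{-1}[w]$. By (3) and Lemma 2, for each nonsink $v$ the $B_c$-linear map
$$\bigoplus_{s(e)=v}M_c\,t(e)\longrightarrow M_cv,\qquad [p]\text{ in summand }e\ \longmapsto\ [ep],$$
is bijective. Let the arrows act through its inverse. By Lemma 1, $L$ then acts $B_c$-linearly on $M_c$, with $[p]e^*=[ep]$ when $t(e)=s(p)$.

Thus $[w]q^*=[q]$ for $q\in P_w$. Also $[w]c^*=x^{-1}[w]$, so $[w]c=x[w]$. For $p,q,r\in P_w$, equation (2) gives
$$[r]\,pc^kq^*=[w]\,r^*p\,c^kq^*=\delta_{r,p}\,x^k[q].$$
So the action maps the ideal $LwL$ onto $M_{n(c)}(B_c)$.

If $c'\ne c$ is also admissible, then $w$ is not a predecessor of $c'$, so $LwL$ annihilates $M_{c'}$. Hence $L\to\prod_{c\in S}M_{n(c)}(B_c)$ is onto for every finite set $S$ of admissible sinks and cycles.

Finally, a nonzero finite-dimensional quotient is itself a module, and the operators by which $L$ acts on a nonzero finite-dimensional module form such a quotient. This proves Theorem A. ∎

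## 4. Proof of Theorem B

Every path in $E_{n+k}$ is a product of a path in $E_n$ and a path in $E_k$. In particular, $mE_n=0$ implies $mE_{n+k}=0$.

Clearly $\mathcal T$ is closed under submodules and quotients. Suppose $M'$ and $M/M'$ lie in $\mathcal T$, and let $m\in M$. Then $mE_n\subseteq M'$ for some $n$. The set $mE_n$ is finite by row-finiteness, so a single $E_k$ kills it, and $mE_{n+k}=0$. Thus $\mathcal T$ is a Serre subcategory.

Recall from [G, Chapter III, §1] that $(\operatorname{Mod}R)/\mathcal T$ has the same objects as $\operatorname{Mod}R$. Its morphisms from $M$ to $M'$ are
$$\varinjlim\ \operatorname{Hom}_R(K,M'/T),\tag{4}$$
over submodules $K\subseteq M$ and $T\subseteq M'$ with $M/K$ and $T$ in $\mathcal T$. The quotient functor $\pi$ is exact and kills exactly $\mathcal T$. It therefore inverts maps with torsion kernel and cokernel.

The next lemma is well known.

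**Lemma 4.** *The natural map $R\to L$ is injective.*

*Proof.* In Lemma 1, take every $Mv$ of countably infinite dimension and choose any linear bijections. This shows that every vertex is nonzero in $L$. The relations of $L$ are homogeneous for $\deg v=0$, $\deg e=1$, $\deg e^*=-1$. So it suffices to consider a relation $\sum\lambda_pp=0$ among paths of one length. Multiplying on the left by $q^*$ gives $\lambda_q\,t(q)=0$, so $\lambda_q=0$. ∎

**Lemma 5.** *Let $N$ be an $L$-module.*

- (i) *$N$ has no nonzero torsion element.*
- (ii) *For every $R$-submodule $K\subseteq N$, the module $KL/K$ is torsion.*

*Proof.* (i) Iterating (CK2) gives $v=\sum pp^*$, summed over $p\in E_n$ with $s(p)=v$. So $mE_n=0$ implies $mv=0$ for all $v$.

(ii) If $n$ is at least the length of $q$, no $p\in E_n$ is a proper initial segment of $q$. By (1), $q^*p$ is then a path or zero. Hence each $a\in L$ satisfies $aE_n\subseteq R$ for all large $n$. It follows that $(\sum k_ia_i)E_n\subseteq K$ for $k_i\in K$, $a_i\in L$ and large $n$. ∎

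Let $\Phi:\operatorname{Mod}L\to(\operatorname{Mod}R)/\mathcal T$ be restriction followed by $\pi$.

**$\Phi$ is fully faithful.** Let $N,N'$ be $L$-modules. By (4) and Lemma 5(i), it suffices to show that every $R$-linear map $\varphi:K\to N'$, with $N/K$ torsion, extends uniquely to an $L$-linear map $N\to N'$.

The $L$-module $N/KL$ is torsion, hence zero. So $KL=N$, which gives uniqueness.

Let $G\subseteq N\oplus N'$ be the graph of $\varphi$. The projection $GL\to N$ is onto, since $KL=N$. Its kernel is an $L$-module that meets $G$ trivially, so it embeds in the torsion module $GL/G$ and is zero. Thus $GL$ is the graph of an $L$-linear extension of $\varphi$.

**$\Phi$ is essentially surjective.** Write an $R$-module as $M=Y/K$ with $Y=\bigoplus_i v_iR$ for some vertices $v_i$. By Lemma 4, $Y$ is an $R$-submodule of $\bigoplus_i v_iL=YL$. Right exactness of the tensor product identifies the natural map $\eta_M:M\to M\otimes_RL$ with
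$$Y/K\longrightarrow YL/KL.$$
Its kernel lies in $KL/K$, and its cokernel is a quotient of $YL/Y$. Both are torsion by Lemma 5(ii). So $\pi(\eta_M)$ is an isomorphism $\pi M\cong\Phi(M\otimes_RL)$.

Hence $\Phi$ is an equivalence, and naturality of $\eta$ gives
$$-\otimes_RL\;\cong\;\Phi^{-1}\pi.$$
This functor is therefore exact, kills exactly $\mathcal T$, and sends an $L$-module $N$ to $\Phi^{-1}\Phi N\cong N$. Finally, $\ker\eta_M$ is torsion, and it contains every torsion element of $M$ by Lemma 5(i). This proves Theorem B. ∎

**Remark.** In [KÖ1], Lemma 1 and the isomorphism $N\otimes_RL\cong N$ are stated for finitely separated graphs. There each $s^{-1}(v)$ is partitioned into finite sets, and (CK1) and (CK2) are imposed on each part. The proof of Lemma 1 applies unchanged, with one bijection for each part. Restriction is therefore fully faithful, so the counit $N\otimes_RL\to N$ of its adjunction with $-\otimes_RL$ is an isomorphism in that generality too.

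## 5. Proof of Corollary C

**(a) ⇒ (b) ⇒ (c) ⇒ (e).** The first implication is Theorem A. For the second, tensor a surjection $L^m\to L^{m+1}$ with a nonzero finite-dimensional quotient and compare dimensions. The third is the case $m=1$.

**(a) ⇒ (d).** Let $c$ be maximal with base $w$. If $c$ is a sink, then $W=Lw$ is a nonzero left ideal spanned by the finite set $P_w$, and we are done.

If $c$ is a cycle, let $W_n$ be the span of the paths of length at most $n$ ending at $w$. By Lemma 2, every path ending at $w$ is $pc^j$ with $p\in P_w$. So at most $n(c)$ of them have any given length. By Lemma 4, $\dim W_n\to\infty$.

Let $a\in L$ be a combination of products $pq^*$ with $p,q$ of length at most $k$. By (1), $aW_n\subseteq W_{n+k}+aW_k$. Hence
$$\dim(W_n+aW_n)\le\dim W_n+(2k+1)\,n(c).$$
For a given finite set $\Sigma$ and $\varepsilon>0$, take $W=W_n$ with $n$ large.

**(d) ⇒ (e).** A surjection $L\to L\oplus L$ splits, giving an injection $L\oplus L\to L$ of the form $(y,y')\mapsto ay+by'$. A subspace $W$ as in (d), for $\Sigma=\{a,b\}$, would satisfy
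$$2\dim W=\dim(aW+bW)\le(1+2\varepsilon)\dim W.$$
This is impossible for $\varepsilon<1/2$.

**(e) ⇒ (a).** Suppose there is no maximal sink or cycle. Let $U$ be the set of vertices with at least two returns. We claim that $LUL=L$.

Otherwise, following arrows as in §3.2 gives a sink or cycle $c$ whose base $w$ is nonzero in $L/LUL$. Choose such a $c$ with the fewest predecessors. Its predecessors are also nonzero, since $t(p)=p^*s(p)\,p$. Some cycle $d\ne c$ has a path to $c$. By minimality, $d$ and $c$ have the same predecessors, so $d$ lies on a closed path at $w$. That path is a product of returns, hence a power of $c$ because $w\notin U$. This forces $d=c$, a contradiction.

Put $Q=\bigoplus_{u\in U}uL$, a direct summand of $L$. Since $1\in LUL$, some $Q^k$ maps onto $L$. If $d,d'$ are distinct returns at $u$, then (2) shows that $y\mapsto(d^*y,d'^*y)$ maps $uL$ onto $uL\oplus uL$. So $Q$ maps onto $Q^2$, and we obtain surjections
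$$L\twoheadrightarrow Q\twoheadrightarrow Q^{2k}\twoheadrightarrow L\oplus L.$$
Thus (e) fails. ∎
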